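\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mukai models and a Torelli theorem for tangent cones]{Mukai models in large genus and a Torelli theorem for tangent cones of rank two Brill--Noether loci}
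\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every sufficiently large $g$, a general canonical curve of genus $g$ is, as a scheme, a linear section of a Grassmannian of lines in its Pl\"ucker embedding. The same holds in genus $n^2-n+2$ for each $n \ge 3$, the case $n=3$ being Mukai's theorem in genus eight. The rank two bundle which gives the embedding is a singular point of the generalised theta divisor. We deduce that the tangent cone at this one point, as an abstract cone, determines both the curve and the bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g \ge 2$, and $L$ a line bundle of degree $g-1$ with $h^0(L)=k$. By the theorems of Riemann and Kempf, the tangent cone to the theta divisor at $L$ is defined by the determinant of a $k \times k$ matrix of linear forms, given by the Petri map. When $X$ is general these forms are independent. The cone then depends only on $g$ and $k$, and so does the analytic germ of the theta divisor \cite{Bud}. To recover $X$ from a single point of a Brill--Noether locus, Kempf--Schreyer \cite{KS} and Hoff--Mayer \cite{HM} use instead an osculating cone, which involves terms of higher order in the flat coordinates of the Jacobian.

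In higher rank, one considers the loci
\[ B^j_{r,d} \ = \ \{ E \in U_X(r,d) : h^0(E) \ge j \} \]
in the moduli space of stable bundles. Their tangent cones were studied by Laszlo \cite{Las} for the generalised theta divisor $B^1_{r,r(g-1)}$, and by Casalaina-Martin and Teixidor i Bigas \cite{CT} in general. Hitching \cite{Hit} described tangent cones of $B^r_{r,d}$ in terms of secants to the rank one locus of $\PP \End E$. He asked how much can be recovered from the tangent cone at a singular point, with Torelli theorems in view. The closest results known to us concern the theta divisors which vector bundles define in the Jacobian: Pauly \cite{Pau} cuts out the canonical curve by a family of tangent cones, and Hitching and Hoff \cite{HH} recover certain bundles from one tangent cone together with the curve.

In this article we prove such a Torelli theorem in rank two. Suppose that $g \ge 4429$, or that $g = n^2-n+2$ with $n \ge 3$. We show that a general curve $X$ of genus $g$ carries a stable bundle $E$ with canonical determinant such that \emph{the tangent cone to $B^1_{2,2g-2}$ at $E$, as an abstract cone, distinguishes $(X,E)$ from every other pair of the same genus, rank and degree}. The pair can also be reconstructed from the tangent cone to $B^2_{2,2g-2}$ (Theorem \ref{torelli}).

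This follows from a statement about canonical curves, which is our main result. Mukai showed that general curves of genus $7$, $8$ and $9$ are linear sections of homogeneous varieties \cite{Mu1, Mu3}; in genus $8$ the variety is $\Gr(2,6)$. We prove that \emph{in each of the genera above, a general canonical curve is a scheme-theoretic linear section of a Grassmannian $\Gr(2,k)$}, with $k$ close to $2\sqrt{g}$ (Theorem \ref{main}). In other words, it is cut out by the $4 \times 4$ Pfaffians of a single skew-symmetric matrix of linear forms. For example, general curves of genus $14$, $22$ and $32$ are linear sections of $\Gr(2,8)$, $\Gr(2,10)$ and $\Gr(2,12)$. Unlike Mukai's, these sections are far from transverse. The Brill--Noether theory of bundles with canonical determinant goes back to \cite{BF} and \cite{Mu2}; see \cite{T1, T2} for existence and smoothness, and \cite{FV, Far} for recent applications to the moduli of curves.

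In {\S} \ref{sections} we define the \textsl{excess} of $(X,E)$, which measures the failure of $X$ to be a linear section. After some general position arguments in {\S} \ref{hyperplane}, we use the elementary transformations and the geometric Riemann--Roch theorem for scrolls of \cite{Hit} to attach a rational curve to $X$ along a defective secant ({\S} \ref{attach}). This raises both $g$ and $h^0(E)$, in the manner of Sernesi's construction for line bundles \cite{Ser}. The key point, proven in {\S} \ref{reduce}, is that a secant of defect two strictly lowers the excess. Tangent cones are treated in {\S} \ref{cones}.

\subsection*{Notation} We work over $\CC$. For a vector space or bundle $W$, we write $\PP W$ for the space of lines in $W$, and often use one symbol for a point of $\PP W$ and a vector representing it. If $Y \subseteq \PP W$ is a subscheme, $\hT_y Y \subseteq W$ is the affine cone over its embedded tangent space at $y$.

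\section{Linear sections of Grassmannians} \label{sections}

By a \textsl{pair} $(C,E)$ we mean a stable curve $C$ of genus $g$ with $\omega_C$ very ample, and a bundle $E$ of rank two with an isomorphism $\wedge^2 E \cong \omega_C$. We regard $C$ as a subscheme of $\PP^{g-1} = \PP H^0(\omega_C)^*$. Write $V = H^0(E)$ and $k = \dim V$, and let $V(-D)$ be the space of sections vanishing along $D$. By Serre duality, $H^1(E) = V^*$. There are natural maps
\[ \lambda \colon \wedge^2 V \to H^0(\omega_C) \quad \hbox{and} \quad \sigma \colon \Sym^2 V \to H^0(\Sym^2 E) . \]
Each $\xi \in H^0(\omega_C)^*$ defines a skew form $\beta_\xi(s,s') = \xi(s \wedge s')$ on $V$.

Suppose $E$ is globally generated and $\lambda$ is surjective. Then $\xi \mapsto \beta_\xi$ embeds $\PP^{g-1}$ linearly in $\PP(\wedge^2 V^*)$, and we set
\[ Y \ := \ \PP^{g-1} \cap \Gr(2,V^*) . \]
This is the scheme defined by the $4 \times 4$ Pfaffians of $\beta_\xi$. Its points are lines in $\PP V^*$. It contains $C$, a point $x \in C$ corresponding to the \textsl{ruling} $\Lambda_x = \PP E_x^*$. The usual description of the tangent spaces of the Grassmannian gives
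\begin{equation} \label{tangent} \hT_x Y \ = \ \{ \xi : \beta_\xi \hbox{ vanishes on } V(-x) \times V(-x) \} . \end{equation}

\begin{theorem} \label{main}
Suppose either that $g = n^2-n+2$ with $n \ge 3$, or that $g \ge 4429$ and $n$ is the largest integer with $n^2-n+7 \le g$. Then a general curve $X$ of genus $g$ carries a stable, globally generated bundle $E$ of rank two with $\det E = \omega_X$ and $h^0(E) = 2n$, such that $\sigma$ is injective, $\lambda$ is surjective, and
\[ X \ = \ \PP^{g-1} \cap \Gr(2,2n) \quad \hbox{as schemes.} \]
\end{theorem}

The proof is an induction starting in genus $8$, and will be completed in {\S} \ref{reduce}. To reach every large genus we must pass through pairs for which we do not know that $Y = C$. We therefore begin by setting up a weaker inductive hypothesis, and a measure of the difference between $Y$ and $C$.

A \textsl{null pencil} is a two-dimensional subspace $\langle s,s' \rangle \subseteq V$ with $\lambda(s \wedge s') = 0$. Throughout, we write $m := \lfloor (k-1)/2 \rfloor$.

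\begin{definition}
A pair $(C,E)$ is \textsl{admissible} if $6 \le k < g$ and:
\begin{enumerate}
\item[(A1)] $E$ is globally generated and $\lambda$ is surjective;
\item[(A2)] $\sigma$ is injective;
\item[(A3)] for some effective divisor $D_0$ of degree at most $m-1$ on the smooth locus of $C$, the space $V(-D_0)$ contains no null pencil.
\end{enumerate}
We then set $\Ex(E) := \Proj \Sym (\cI_C/\cI_Y)$. The \textsl{excess} $e(E)$ is the dimension of $\Ex(E)$, taken to be $-1$ if this scheme is empty.
\end{definition}

Thus $e(E) = -1$ if and only if $Y = C$ as schemes. The part of $\Ex(E)$ over $\PP^{g-1} \setminus C$ is $Y \setminus C$, and the fibre over a smooth point $x \in C$ is $\PP(\hT_x Y/\hT_x C)$. As $\Gr(2,V^*)$ has dimension $2k-4$, it follows that for smooth $C$ we have
\begin{equation} \label{trivialbound} e(E) \ \le \ 2k-4 . \end{equation}
Note also that if $C$ is smooth, (A3) holds for a general $D_0$ of degree $m-1$.

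\begin{proposition} \label{smoothing}
Let $(C,E)$ be an admissible pair of genus $g$. Then on a general curve $X$ of genus $g$ there is an admissible pair $(X,F)$ with $h^0(F) = h^0(E)$ and $e(F) \le e(E)$.
\end{proposition}

\begin{proof}
Let $\cP$ be the algebraic stack of families of pairs of genus $g$ for which the first direct image of the bundle is locally free of rank $k$. Over $\cP$, the spaces $V$ form a vector bundle. We claim that $\cP \to \overline{\mathcal{M}}_g$ is smooth at $(C,E)$. This is the criterion of \cite{BF, Mu2}; we recall the argument, since $C$ may be nodal.

Let $A' \to A$ be a small extension of Artin local rings with kernel $I$. Take a deformation of $(C,E)$ over $A$ in $\cP$, and a lifting $C_{A'}$ of the curve. The liftings of the bundle with canonical determinant form a nonempty set, acted on transitively by $H^1(\mathrm{ad}\, E) \otimes I = H^0(\Sym^2 E)^* \otimes I$. For each of them, the obstruction to lifting all sections is an element
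\[ o \ \in \ \mathrm{Hom}(V, H^1(E)) \otimes I \ = \ V^* \otimes V^* \otimes I . \]
Cover the curve by two affine open sets, and let $s_1,s_2$ and $s_1',s_2'$ be local liftings of two sections $s$ and $s'$. Then
\[ s_1 \wedge s_1' - s_2 \wedge s_2' \ = \ (s_1-s_2) \wedge s' - (s_1'-s_2') \wedge s . \]
The left side is a coboundary, and $H^1(\omega_C) \otimes I$ injects into $H^1(\omega_{C_{A'}/A'}) = A'$. Hence $o$ is symmetric. Changing the lifting of the bundle changes $o$ by an arbitrary element of the image of the transpose of $\sigma$. By (A2) we can arrange $o = 0$, proving the claim.

Conditions (A1)--(A3) are open on $\cP$. As the universal curve is flat, the formation of $\cI_C/\cI_Y = \mathrm{Coker}(\wedge^4 V \otimes \cO(-2) \to \cI_C)$ commutes with base change, so $e$ is upper semicontinuous. The statement follows, since smooth morphisms are open.
\end{proof}

\begin{lemma} \label{basic}
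Let $(X,E)$ be an admissible pair with $X$ smooth.
\begin{enumerate}
\item[(a)] The bundle $E$ is stable.
\item[(b)] Any line in $\PP V^*$ meets only finitely many rulings.
\item[(c)] For a general effective divisor $D$ of degree $j \le m$, we have $\dim V(-D) = k-2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a line subbundle $L \subset E$, condition (A3) gives $h^0(L(-D_0)) \le 1$, whence $h^0(L) \le m < k/2$. If $\deg L \ge g-1$ then $k \le h^0(L) + h^1(L) \le 2h^0(L)$, which is impossible. This proves (a). The annihilator of a line in $\PP V^*$ has dimension $k-2 > m$, so it generates $E$ away from finitely many points. This is (b).

For (c), it suffices to see that $V(-D)$ generically generates $E$ when $j \le m-1$. If not, $V(-D)$ consists of sections of a line subbundle. Imposing $m-1-j$ further general points leaves a subspace of dimension at least $k-2j-(m-1-j) \ge 3$, contrary to (A3).
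\end{proof}

\begin{lemma} \label{start}
A general curve of genus $8$ carries an admissible pair with $k=6$ and $e=-1$.
\end{lemma}

\begin{proof}
By Mukai's theorem \cite{Mu1}, a curve $X$ of genus $8$ with no $g^2_7$ carries a stable, globally generated $E$ with $\det E = \omega_X$ and $h^0(E)=6$, for which $\lambda$ is surjective and $Y = X$ as schemes. By \cite[Theorem 1.1]{T2}, on a general curve $\sigma$ is injective for every stable bundle of rank two with canonical determinant. Finally, a null pencil spans a line subbundle $L$ of degree at most $6$, so $h^0(L)=2$. As $6 \le h^0(L)+h^1(L) = 11 - \deg L$, we have $\deg L \le 5$. Since $X$ has gonality $5$, the pencil has no base points. Thus (A3) holds with $D_0$ any point.
\end{proof}

\section{Hyperplane sections of the scroll} \label{hyperplane}

Until the end of {\S} \ref{lowering}, we fix an admissible pair $(X,E)$ where $X$ is a smooth Petri curve. Let $\Sigma \subset \PP V^*$ be the union of the rulings. A general $s_0 \in V$ vanishes nowhere, so the corresponding hyperplane $H \cong \PP^{k-2}$ contains no ruling. We obtain a morphism
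\[ \gamma \colon X \to H, \qquad \gamma(x) = \Lambda_x \cap H , \]
with image $\Gamma = \Sigma \cap H$. Writing $\bar{s} := s_0 \wedge s$, it is given by the base point free system $\overline{V} = \{ \bar{s} : s \in V \} \subseteq H^0(\omega_X)$, which is isomorphic to $V/\langle s_0 \rangle$.

\begin{lemma} \label{gamma}
\begin{enumerate}
\item[(a)] Fix $x \in X$. For general $s_0$, the scheme $\gamma^{-1}(\gamma(x))$ is the reduced point $x$. In particular, $\gamma$ is birational onto $\Gamma$.
\item[(b)] No projection of $\Gamma$ from a point of $H$ is a rational normal curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $\gamma(x)$ is general in $\Lambda_x$, so by Lemma \ref{basic} (b) it lies on no other ruling. As $X \to \Gr(2,V^*)$ is an immersion, so is $\PP E^* \to \PP V^*$ at a general point of the fibre over $x$.

(b) Otherwise there would be a base point free pencil $L$ with $\omega_X \otimes L^{-(k-3)}$ effective. Then $h^0(\omega_X \otimes L^{-2}) > 0$, which is impossible on a Petri curve.
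\end{proof}

Fix a dense open set $U \subseteq \PP V$ over which $s_0$ vanishes nowhere and $\gamma$ is birational onto $\Gamma$. Recall that $k+1$ points of $H$ in linearly general position lie on a unique rational normal curve, and that distinct points of such a curve are in linearly general position.

\begin{lemma} \label{trisecant}
Let $s_0 \in U$, and let $v$ be any point of $H$. For general $w_1, \ldots, w_k \in \Gamma$, let $N$ be the rational normal curve through $v, w_1, \ldots, w_k$. Then $N \cap \Gamma \subseteq \{ v, w_1, \ldots, w_k \}$, and $N$ is not tangent to $\Gamma$ at any $w_i$. If $v$ is a smooth point of $\Gamma$, then $N$ is not tangent to $\Gamma$ at $v$.
\end{lemma}

\begin{proof}
Take $v, w_1, \ldots, w_{k-2}$ as the coordinate points for coordinates $x_0, \ldots, x_{k-2}$. Let $\Gamma_v \subset \PP^{k-3}$ be the projection of $\Gamma$ from $v$. By Lemma \ref{gamma} (b), it has degree at least $k-2$. For $i \ge 1$, the equation $x_i = 0$ defines a general hyperplane section of $\Gamma_v$. This section contains a point other than the images of the $w_j$, and by the general position theorem \cite[Chapter III]{ACGH}, no other $x_j$ with $j \ge 1$ vanishes there. Hence $1/x_1, \ldots, 1/x_{k-2}$ are linearly independent on $\Gamma$.

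As $k-2 \ge 4$, the image of $\Gamma$ under the Cremona transformation $(x_i) \mapsto (1/x_i)$ is not a plane curve. The image of $N$ is a general secant line to it. By the trisecant lemma, this line meets the curve in exactly two points and is tangent at neither. Apart from the coordinate points, $N$ lies in the torus, where the transformation is an isomorphism. By symmetry among the $w_i$, the first two assertions follow.

Suppose $N$ is tangent to $\Gamma$ at $v$ for general $w_i$. Projecting from $v$, the rational normal curve through $k$ general points of $\Gamma_v$ passes through a fixed point. It is then determined by that point and $k-1$ of the others, so it contains $\Gamma_v$. This contradicts Lemma \ref{gamma} (b).
\end{proof}

Let $\cZ \subseteq U \times X^{k+1}$ be the open set of $Z = (s_0; p_1, \ldots, p_{k+1})$ for which the points $w_i = \gamma(p_i)$ are in linearly general position in $H$. Write $N_Z$ for the rational normal curve through the $w_i$.

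\begin{lemma} \label{meeting}
\begin{enumerate}
\item[(a)] For general $Z \in \cZ$, the scheme $\gamma^{-1}(N_Z)$ is the reduced divisor $p_1 + \cdots + p_{k+1}$.
\item[(b)] Let $\Lambda \subset \PP V^*$ be a line which is not a ruling. The set of $Z$ such that $N_Z$ meets $\Lambda$ has codimension at least two in $\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{trisecant} with $v = w_{k+1}$.

(b) The condition $\Lambda \subset H$ has codimension two, so we may assume that $\Lambda \cap H$ is a point $v$. If $N_Z$ passes through $v$ and $v$ is not one of the $w_i$, then $N_Z$ is determined by $v, w_1, \ldots, w_k$, and meets $\Gamma$ in the further point $w_{k+1}$. By Lemma \ref{trisecant}, $(p_1, \ldots, p_k)$ then lies in a proper closed subset of $X^k$, and it determines $p_{k+1}$ up to finitely many choices. This gives codimension two. If $v$ is one of the $w_i$, then $H$ passes through one of the finitely many points of $\Lambda \cap \Sigma$, and $p_i$ lies in a finite set. This again gives codimension two.
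\end{proof}

Choosing vectors $w_i \in E_{p_i}^* \subset V^*$, we write $\Rel(Z) = \{ (\rho_i) : \sum \rho_i w_i = 0 \}$. This space has dimension two.

\begin{lemma} \label{injective}
For general $Z \in \cZ$, the map $V \otimes \Rel(Z) \to \bigoplus_i E_{p_i}$ given by $s \otimes \rho \mapsto (\rho_i s(p_i))_i$ is injective.
\end{lemma}

\begin{proof}
Consider all $(s_0; w_1, \ldots, w_{k+1}) \in \PP V \times (\PP E^*)^{k+1}$ with $w_i(s_0)=0$. They form a scheme which is flat over $\PP V$ with general fibre $X^{k+1}$, and hence irreducible. On the open set where the $w_i$ span $H$, the map is defined and its injectivity is an open condition. So one example suffices.

Let $D = x_1 + \cdots + x_m$ be general, and take $s_0 \ne 0$ in $V(-D)$. The curve $\{ s_0 = 0 \} \subset \PP E^*$ contains the fibres over the $x_a$, and also a section $\Gamma_0$ of $\PP E^* \to X$, on which $s \in V$ vanishes identically if and only if $s_0 \wedge s = 0$. Choose two distinct points on each $\Lambda_{x_a}$, and $k+1-2m$ general points on $\Gamma_0$.

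Fix $a$. By Lemma \ref{basic} (c) and (A3), the space $V(-D+x_a)/\langle s_0 \rangle$ has dimension $k+1-2m$, and $s \mapsto s_0 \wedge s$ is injective on it. Therefore the $k-1$ points other than the two chosen on $\Lambda_{x_a}$ span $H$. So $\Rel(Z)$ projects isomorphically to the two coordinates belonging to $\Lambda_{x_a}$. As this holds for each $a$, the kernel of our map lies in $V(-D) \otimes \Rel(Z)$.

Now $V(-D)$ has dimension at most two and is not a null pencil, so it injects into a general fibre of $E$. Moreover, $\Rel(Z)$ injects into the coordinates belonging to $\Gamma_0$, because the other $2m$ points are independent. Hence the kernel is zero.
\end{proof}

\section{Defective secants and elementary transformations} \label{attach}

Let $\delta \in \{1,2\}$ and $\ell := k-1+\delta$. Choose $Z = (s_0; p_1, \ldots, p_\ell)$ in $U \times X^\ell$ such that the $w_i = \gamma(p_i)$ are in linearly general position in $H$, and put $D = p_1 + \cdots + p_\ell$. The $w_i$ form a secant of defect $\delta$ to the scroll. Let $A$ be the space of polynomials in $t$ of degree less than $\delta$. After scaling the vectors $w_i$, there are distinct $t_1, \ldots, t_\ell \in \CC$ such that the linear relations among the $w_i$ are exactly
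\begin{equation} \label{relations} \sum_i f(t_i) w_i \ = \ 0, \qquad f \in A . \end{equation}
For $\delta = 1$ the $t_i$ are arbitrary. For $\delta = 2$ they are the Gale transform of the $w_i$ (see \cite{EP}).

Let $X'$ be obtained by attaching $R = \PP^1$ to $X$, identifying $t_i$ with $p_i$. This is a stable curve of genus $g+\ell-1$. We have $H^0(\omega_{X'}) = H^0(\omega_X(D))$, and an exact sequence
\begin{equation} \label{canonical} 0 \to H^0(\omega_X) \to H^0(\omega_{X'}) \to H^0(\omega_R({\textstyle\sum} t_i)) \to 0 . \end{equation}
So the canonical system embeds each component. The subsystem $H^0(\omega_X)$ separates $X \setminus D$ from $R$, and separates the two branches at each node. Thus $\omega_{X'}$ is very ample.

We now construct a bundle on $X'$. At each $p_i$ choose a local coordinate $z$ and a frame $a,b$ of $E$ with $a \wedge b = dz$, $w_i(a)=0$ and $w_i(b)=1$. Let $E_Z \supset E$ be the elementary transformation generated near $p_i$ by $a/z$ and $b$. Its determinant is $\omega_X(D)$. Write a local section as
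\begin{equation} \label{local} u \ = \ \rho_u(z) \frac{a}{z} + w_u(z) b , \end{equation}
and set $\rho_i(u) = \rho_u(0)$ and $w_i(u) = w_u(0)$. Then
\[ \Res_{p_i}(u \wedge u') \ = \ \rho_i(u) w_i(u') - \rho_i(u') w_i(u) . \]
The coboundary of the principal part $(\rho_i a/z)_i$ in $H^1(E) = V^*$ is $\sum \rho_i w_i$. Thus, as in the geometric Riemann--Roch theorem of \cite{Hit}, the space $V' := H^0(E_Z)$ fits in an exact sequence
\[ 0 \to V \to V' \to A \to 0 , \qquad u \mapsto f_u, \quad \hbox{where } f_u(t_i) = \rho_i(u) . \]

The bilinear form $\sum_i \rho_i(u) w_i(u')$ on $V'$ is symmetric by the residue theorem. It vanishes for $u \in V$, so it descends to $A$. Replacing $a$ by $a + c_i z b$ at $p_i$ subtracts from it the form $\sum_i c_i f_u(t_i) f_{u'}(t_i)$. As $\delta \le 2$, every symmetric form on $A$ has this shape. We may therefore choose the frames so that
\begin{equation} \label{frames} \sum_i f(t_i) w_i(u) \ = \ 0 \quad \hbox{for all } f \in A \hbox{ and } u \in V' . \end{equation}

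On $R$, let $L = \cO_R((\delta-1)\infty)$ and $M = \omega_R(\sum t_i) \otimes L^{-1}$. Then $H^0(L) = A$ and $\deg M = k-2$. By (\ref{frames}), for each $u \in V'$ the form
\[ \mu_u \ := \ \sum_i \frac{w_i(u) \, dt}{t-t_i} \ = \ \frac{m_u(t) \, dt}{\prod_i (t-t_i)} \]
is a section of $M$; that is, the polynomial $m_u$ has degree at most $k-2$. Define $E'$ by gluing $E_Z$ to $L \oplus M$, so that $u$ matches $(f,\mu)$ at the $i$th node when $\rho_i(u) = f(t_i)$ and $w_i(u) = \Res_{t_i} \mu$. The pairing $(f,\mu) \wedge (f',\mu') = f'\mu - f\mu'$ on $R$ has residues opposite to those on $X$, so $\wedge^2 E' \cong \omega_{X'}$. Each $u \in V'$ extends uniquely over $R$, by $(f_u,\mu_u)$. Hence $H^0(E') = V'$.

The map $s \mapsto \mu_s$ induces an isomorphism $V/\langle s_0 \rangle \to H^0(M)$. It defines an embedding $\nu \colon R \to H$ as a rational normal curve with $\nu(t_i) = w_i$. For $\delta = 2$, the image is $N_Z$.

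\begin{proposition} \label{step}
For general $Z$, the pair $(X',E')$ is admissible. It has genus $g+k-2+\delta$, and $h^0(E') = k+\delta$.
\end{proposition}

\begin{proof}
The numerical conditions are clear.

(A1) The space $V$ generates $E'$ on $X \setminus D$, and generates $M$ on $R$. As $V' \to H^0(L)$ is surjective, $E'$ is globally generated. In (\ref{canonical}), the space $\wedge^2 V$ surjects onto the left term, and $V \wedge V'$ onto the right term $H^0(L \otimes M)$.

(A2) Let $q \in \Sym^2 V'$ map to zero. Since $\Sym^2 A \to H^0(L^2)$ is injective, we can write $q = q_0 + \sum_j s_j u_j$, where $q_0 \in \Sym^2 V$, the $s_j$ lie in $V$, and the $u_j$ lift a basis of $A$. Regard $q$ as a rational section of $\Sym^2 E$. Its polar part at $p_i$ is $(a/z) \cdot \sum_j \rho_i(u_j) s_j(p_i)$, so $\sum_j \rho_i(u_j) s_j(p_i) = 0$ for all $i$. If $\delta = 1$, then $s_1$ vanishes at $k$ general points, and is zero. If $\delta = 2$, the $s_j$ are zero by Lemma \ref{injective}. Now $q_0 = 0$ by (A2) for $E$.

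(A3) Take $D_0$ as in (A3) for $E$, disjoint from $D$. Put $D_0' = D_0$ if $\delta = 1$, and $D_0' = D_0 + y$ with $y \in R$ general if $\delta = 2$. The image of $V'(-D_0')$ in $A$ has dimension at most one. So a null pencil in $V'(-D_0')$ has the form $\langle s,u \rangle$ with $s \in V$, and $u \notin V$ by the choice of $D_0$. On $R$ we have $f_u \mu_s = 0$, so $s$ is a multiple of $s_0$. On $X$ we then have $u = \phi s_0$ with $\phi \in H^0(\cO_X(D))$. But $D$ is general of degree $\ell \le g$, so $\phi$ is constant, a contradiction.
\end{proof}

\section{Reduction of the excess} \label{reduce}

\subsection{Secants of defect two} \label{lowering}
We now take $\delta = 2$, so that $Z \in \cZ$. Let $Y'$ be the linear section associated to $(X',E')$. Dualising (\ref{canonical}), each $\xi' \in H^0(\omega_{X'})^*$ has an image $\xi \in H^0(\omega_X)^*$, and $\beta_{\xi'}$ restricts to $\beta_\xi$ on $V$. Geometrically, this is the projection from $\Span(R)$. We will show that $\Ex(E')$ is governed by those points of $\Ex(E)$ which lift along this projection, and that there are few of these.

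To a point $c \in \Ex(E)$ we associate a vector $\xi$, a subspace $K \subset V$ of codimension two, and a divisor $G$ on $X$, as follows.
\begin{itemize}
\item If $c$ is a point $\xi \in Y \setminus X$, then $K = \Ker \beta_\xi$ and $G = 0$.
\item If $c$ lies over $x \in X$ and is represented by $\xi \in \hT_x Y \setminus \hT_x X$, then $K = V(-x)$ and $G = x$.
\end{itemize}
In both cases $\beta_\xi(K, V(-G)) = 0$. We say that $c$ \textsl{lifts} for $Z$ if there is a $\xi'$ over $\xi$ with $\beta_{\xi'}(K, V'(-G)) = 0$. In the second case we also require $x \notin D$; the condition is then independent of the representative $\xi$.

\begin{lemma} \label{nolift}
A given point $c \in \Ex(E)$ does not lift for general $Z \in \cZ$.
\end{lemma}

\begin{proof}
The set of $Z$ for which $c$ lifts is constructible. Suppose it contains a dense open set.

We first translate the condition. Choose a point $q \notin G$ and a Laurent polynomial $\zeta$ at $q$ such that $\xi(\alpha) = \Res_q(\zeta \alpha)$ for $\alpha \in H^0(\omega_X)$. For $s \in K$, the class of $\zeta s$ in $H^1(E(G)) = V(-G)^*$ is zero. Hence there is a rational section $\tilde{s}$ of $E$, depending linearly on $s$, such that $\tilde{s} - \zeta s$ is regular at $q$ and the other poles of $\tilde{s}$ are bounded by $G$. Any $\xi'$ over $\xi$ has the form
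\[ \xi'(\alpha) \ = \ \Res_q(\zeta \alpha) + \sum_i \eta_i \Res_{p_i} \alpha , \qquad \alpha \in H^0(\omega_X(D)) , \]
with $\eta_i \in \CC$. For $s \in K$ and $u \in V'(-G)$, the residue theorem applied to $u \wedge \tilde{s}$ gives
\[ \xi'(u \wedge s) \ = \ \sum_i \rho_i(u) \left( \eta_i w_i(s) - w_i(\tilde{s}) \right) . \]
As $E$ is globally generated, $(\rho_i(u))_i$ ranges over all of $\Rel(Z)$. So if $c$ lifts, there is a linear map $S \colon K \to V$ with
\begin{equation} \label{liftcond} w_i(\tilde{s} - S(s)) \ = \ \eta_i w_i(s) \quad \hbox{for all $s \in K$ and all $i$.} \end{equation}

For a linear map $\psi$ from $K$ to the rational $1$-forms on $X$, define a rational section $W(\psi)$ of $\wedge^2 K^* \otimes \omega_X^2$ by
\[ W(\psi)(s,s') \ = \ \psi(s) \, \bar{s}' - \psi(s') \, \bar{s} . \]
Put $\varphi(s) = s_0 \wedge \tilde{s}$. Then $W(\varphi)$ is regular: the polar parts at $q$ cancel, and each $\bar{s}$ vanishes along $G$. On $E_{p_i}$, the functional $w_i$ is proportional to $s_0 \wedge (\cdot)$. Thus (\ref{liftcond}) implies:
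\begin{equation} \label{vanish} W(\varphi - T) \hbox{ vanishes at $p_1, \ldots, p_{k+1}$ for some linear } T \colon K \to \overline{V} . \end{equation}

Now fix a general $s_0$, and let $v$ be the point where $H$ meets the line $\PP K^\perp$. The map $\iota \colon s \mapsto \bar{s}$ identifies $K$ with the space of linear forms on $H$ vanishing at $v$. If $G = 0$, then $v \notin \Gamma$ by Lemma \ref{basic} (b). If $G = x$, then $\gamma^{-1}(v) = x$ by Lemma \ref{gamma} (a). In either case the base divisor of $\iota(K) \subset H^0(\omega_X)$ is exactly $G$.

Fix also general $p_1, \ldots, p_k$, and let $N$ be the rational normal curve through $v, w_1, \ldots, w_k$. Choose a coordinate $\tau$ on $N$ with $v = \infty$. Then $\overline{V}$ and $K$ become the spaces of polynomials in $\tau$ of degree at most $k-2$ and $k-3$. Let $T_1 \colon K \to \overline{V}$ be multiplication by $\tau$. The components of $W(T_1)$ are the pullbacks of the $2 \times 2$ minors generating the ideal of $N$. By Lemma \ref{trisecant}, the zero scheme of $W(T_1)$ is therefore
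\begin{equation} \label{zeros} \gamma^{-1}(N) \ = \ p_1 + \cdots + p_k + G . \end{equation}
Conversely, suppose $T \colon K \to \overline{V}$ is such that $W(T)$ vanishes at $p_1, \ldots, p_k$. For $\deg h \le k-4$, the polynomial $T(\tau h) - \tau T(h)$ has degree at most $k-1$ and vanishes at $w_1, \ldots, w_k$, so it is zero. Thus $T$ is multiplication by $T(1)$, which must have degree at most one. That is, $T \in \langle \iota, T_1 \rangle$.

Let $\psi = \varphi - T$ be given by (\ref{vanish}) for one choice of $p_{k+1}$. By what we have just seen, the map given by any other choice differs from $\psi$ by an element of $\langle \iota, T_1 \rangle$. As $W(\iota) = 0$, the sections $W(\psi)$ and $W(T_1)$ are proportional at a general point of $X$. So $W(\psi) = \phi \, W(T_1)$ for a rational function $\phi$. Since $W(\psi)$ is regular and vanishes at $p_1, \ldots, p_k$, by (\ref{zeros}) the poles of $\phi$ are bounded by $G$. As $\deg G \le 1$, the function $\phi$ is constant.

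Hence $W(\psi - \phi T_1) = 0$. This means that $\psi - \phi T_1 = \theta \iota$ for a rational function $\theta$. As $\iota(K)$ has base divisor $G$, we see that $\theta - \zeta$ is regular at $q$ and that the other poles of $\theta$ are bounded by $2G$. By the residue theorem, $\xi$ annihilates $H^0(\omega_X(-2G))$. So $\xi = 0$ if $G = 0$, and $\xi \in \hT_x X$ if $G = x$. This is a contradiction.
\end{proof}

\begin{proposition} \label{drop}
For general $Z \in \cZ$, we have $e(E') \le \max \{ e(E)-1, -1 \}$.
\end{proposition}

\begin{proof}
Write $e = e(E)$; a set of negative dimension is understood to be empty. By Lemmas \ref{nolift} and \ref{meeting} (b), and a dimension count in $\Ex(E) \times \cZ$, a general $Z$ satisfies:
\begin{enumerate}
\item[(i)] the points of $\Ex(E)$ which lift form a set of dimension at most $e-1$;
\item[(ii)] the lines in $Y \setminus X$ which meet $N_Z$ form a set of dimension at most $e-2$.
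\end{enumerate}
For a given $i$ and $s \in V$, in the notation of (\ref{local}), put
\[ \dot{\rho}(s) = \frac{d\rho_s}{dz}(0), \qquad \dot{w}(s) = \frac{dw_s}{dz}(0), \qquad \dot{\nu}(s) = \frac{dm_s}{dt}(t_i) . \]
For $s \in V(-p_i)$, the form $\bar{s}$ vanishes doubly at $p_i$ if and only if $\dot{w}(s)=0$. So the restrictions of $\dot{w}$ and $\dot{\nu}$ to $V(-p_i)$ give the tangent directions of $\Gamma$ and $N_Z$ at $w_i$. By Lemma \ref{meeting} (a), we may assume:
\begin{enumerate}
\item[(iii)] $N_Z$ meets no ruling $\Lambda_x$ with $x \notin D$, and meets $\Sigma$ only at the $w_i$;
\item[(iv)] for each $i$, the restrictions of $\dot{w}$ and $\dot{\nu}$ to $V(-p_i)$ are independent.
\end{enumerate}

A point $\eta \in \Span(R)$ is a functional on the polynomials of degree at most $k-1$, and $\beta_\eta(s,u) = \eta(f_u m_s)$ for $s \in V$ and $u \in V'$. This defines a map $h_\eta \colon A \to s_0^\perp \subset V^*$, given by a $2 \times (k-1)$ Hankel matrix. It has rank one exactly when $\eta$ is a point $y \in R$, and its image is then $\nu(y)$. As $\beta_\eta$ vanishes on $V \times V$, its rank is at least twice that of $h_\eta$. We conclude:
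\begin{enumerate}
\item[(v)] $Y' \cap \Span(R) = R$ as sets;
\item[(vi)] if $x \notin D$ and the image of $h_\eta$ lies in $E_x^*$, then $\eta = 0$.
\end{enumerate}
Indeed, in (vi) the image lies in the one-dimensional space $E_x^* \cap s_0^\perp$, and $\gamma(x) \notin N_Z$ by (iii). We now bound the parts of $\Ex(E')$ in turn.

\smallskip
\emph{Points of $Y' \setminus X'$.} Let $\xi'$ be such a point. By (v), it has an image $\xi \in Y$. Both $\beta_{\xi'}$ and its restriction $\beta_\xi$ have rank two, so $\beta_{\xi'}(K,V') = 0$, where $K = \Ker \beta_\xi$.

We claim that $\xi \notin X$. If $\xi$ is a point $x \notin D$, then $\xi'$ differs from a vector representing $x \in X'$ by some $\eta$ with $\beta_\eta(V(-x),V') = 0$. By (vi), $\xi' = x$, which is excluded. Suppose $\xi = p_i$. Then $\xi'$ is the sum of some $\eta$ in the span of $R$ and the functional taking a form to its constant Laurent coefficient at $p_i$. The condition $\beta_{\xi'}(K,V')=0$ reads
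\[ \eta(f m_s) \ = \ f(t_i) \, \dot{w}(s) \quad \hbox{for } f \in A \hbox{ and } s \in V(-p_i) . \]
Here $m_s$ runs over all polynomials of degree at most $k-2$ vanishing at $t_i$. Taking $f = t-t_i$, we see that $\eta$ annihilates all multiples of $(t-t_i)^2$. Taking $f=1$, it follows that $\dot{w}$ is a multiple of $\dot{\nu}$ on $V(-p_i)$, contrary to (iv). This proves the claim.

Thus $\xi$ is a point of $Y \setminus X$ which lifts. Consider the closure of the set of points of $Y'$ over $\xi$. It lies in a projective space having $\Span(R)$ as a hyperplane, and all its points satisfy $\beta(K,V')=0$. By (v), it meets this hyperplane only in points $y \in R$ for which $\nu(y)$ lies on the line $\xi$. So it has dimension at most one, and is finite unless $\xi$ meets $N_Z$. By (i) and (ii), $\dim (Y' \setminus X') \le e-1$.

\smallskip
\emph{The part over $X \setminus D$.} Let $x \in X \setminus D$. By (\ref{tangent}), projection maps $\hT_x Y'$ to $\hT_x Y$. It is injective there by (vi), since $V'(-x) \to A$ is surjective, and it takes $\hT_x X'$ onto $\hT_x X$. So this part of $\Ex(E')$ injects into the set of points which lift. By (i), it has dimension at most $e-1$.

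\smallskip
\emph{The part over $R \setminus D$.} For $v \in \PP V^*$, let $L_v$ be the space of those $\xi$ for which $\beta_\xi$ vanishes on $v^\perp \times v^\perp$. Then $\PP L_v$ is the set of lines in $Y$ passing through $v$. For any $y \in R$, nodes included, we have $V'(-y) \cap V = \nu(y)^\perp$. So projection maps $\hT_y Y'$ to $L_{\nu(y)}$. An element of the kernel annihilates every product $f m_s$ whose factors both vanish at $y$, and hence belongs to $\hT_y R$. Thus
\begin{equation} \label{embed} \hT_y Y' / \hT_y R \ \hookrightarrow \ L_{\nu(y)} . \end{equation}
If $y$ is not a node, $\PP L_{\nu(y)}$ is disjoint from $X$ by (iii). As a line meets $N_Z$ in finitely many points, (ii) shows that this part of $\Ex(E')$ has dimension at most $e-2$.

\smallskip
\emph{The part over a node.} Write $p = p_i$ and $w = w_i$; these are general points of $X$ and $\Sigma$. Set $d = \dim \PP L_w$. By (\ref{embed}), the Zariski tangent space of $Y'$ at $p$ has dimension at most $2+d$. In suitable formal coordinates, the ideal of $X'$ at $p$ is $(x_1 x_2, x_3, x_4, \ldots)$. Hence $\cI_{X'}/\cI_{Y'}$ is generated there by $d+1$ elements, and the fibre of $\Ex(E')$ has dimension at most $d$.

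By Lemma \ref{basic} (b), each line in $Y \setminus X$ meets $\Sigma$ in finitely many points. So those through $w$ form a set of dimension at most $e-2$. The only ruling through $w$ is $\Lambda_p$. Hence $d \le \max\{0, e-2\}$, and we are done if $e \ge 1$.

Suppose finally that $e \le 0$. Then $d = 0$, and $\hT_p Y = \hT_p X$ as $p$ is general. We must show that $Y' = X'$ at $p$. Now $Y'$ lies in a smooth surface germ, in which $X'$ has equation $x_1 x_2$. If $Y' \ne X'$ at $p$, the ideal of $Y'$ in this surface lies in the cube of the maximal ideal. There is then a morphism $\mathrm{Spec}\, \CC[\varepsilon]/(\varepsilon^3) \to Y'$ centred at $p$, whose tangent vector has nonzero components along both branches of $X'$.

View this morphism as a family of planes in $(V')^*$, with a basis reducing to $(\rho_i, w_i)$ at $\varepsilon = 0$. Restrict the basis to $w^\perp \subset V$, where $\rho_i$ and $w_i$ vanish. Its derivative along $X$ is then $(\dot{\rho}, \dot{w})$, and its derivative along $R$ is a nonzero multiple of $(0,\dot{\nu})$. So modulo $\varepsilon^2$ the restricted basis is
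\[ \left( \varepsilon c_1 \dot{\rho}, \ \varepsilon (c_1 \dot{w} + c_2 \dot{\nu}) \right) \quad \hbox{with } c_1 c_2 \ne 0 . \]
Taking the coefficient of $\varepsilon^2$ in the wedge product of the basis, we obtain $\xi \in H^0(\omega_X)^*$ such that $\beta_\xi$ restricts to $\dot{\rho} \wedge (c_1 \dot{w} + c_2 \dot{\nu})$ on $w^\perp$. As $\dot{\rho}$ vanishes on $V(-p)$, we have $\xi \in \hT_p Y = \hT_p X$. Therefore the functional $s \mapsto \beta_\xi(s_0,s) = \xi(\bar{s})$ on $V(-p)$ is a multiple of $\dot{w}$. But it equals $\dot{\rho}(s_0) (c_1 \dot{w} + c_2 \dot{\nu})$, and $\dot{\rho}(s_0) \ne 0$ since $s_0(p) \ne 0$. This contradicts (iv).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose a general curve of genus $g$ carries an admissible pair with $k$ sections. By Propositions \ref{step} and \ref{smoothing}, the same is true after either of the moves
\[ (\mathrm{I}) \quad (g,k) \mapsto (g+k-1, \, k+1), \qquad (\mathrm{II}) \quad (g,k) \mapsto (g+k, \, k+2) . \]
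By Proposition \ref{drop}, move (II) lowers the excess if it is nonnegative, and preserves excess $-1$. In view of Lemma \ref{basic} (a), it suffices to reach $(g,2n)$ with excess $-1$.

Start from $(8,6)$, using Lemma \ref{start}. Applying only move (II), we reach $(n^2-n+2, 2n)$ with excess $-1$. This is the first case of the theorem.

Next, choose integers
\[ 3 \le a_1 \le b_1 < a_2 \le b_2 < \cdots < a_j \le b_j \le B . \]
Apply move (I) when $k$ equals some $2a_i$ or $2b_i+1$, and move (II) otherwise. Between $k = 2a_i$ and $k = 2b_i+2$, the genus grows by $a_i+b_i-1$ more than it would under move (II) alone. On reaching $k = 2B+2$ the excess is at most $4B$, by (\ref{trivialbound}). After $4B+1$ further moves it is $-1$. So for every $n \ge 5B+2$ we reach
\[ (n^2-n+2+S, \ 2n), \qquad S = \sum_i (a_i+b_i-1) , \]
with excess $-1$.

For fixed $j$, we can pass from the smallest choice of the $a_i$ and $b_i$ to the largest by increasing one entry by $1$ at a time. Hence $S$ takes every value from $j^2+4j$ to $2Bj-j^2$. The ranges for $j$ and $j+1$ leave no gap when $B \ge j+3+2/j$. So for $B \ge 6$, letting $j$ run from $1$ to $B-3$, we obtain all $S$ with $5 \le S \le B^2-9$.

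Now let $g \ge 4429$, and $n$ as in the statement. Then $n \ge 67$, and $S = g-(n^2-n+2)$ satisfies $5 \le S \le 2n+4$. Put $B = \lfloor (n-2)/5 \rfloor$. Then $n \ge 5B+2$ and $B \ge 13$, so $2n+4 \le 10B+16 \le B^2-9$. This completes the proof. \qed

\begin{remark}
The bound $4429$ comes from the crude estimate (\ref{trivialbound}), and is unlikely to be sharp. Injectivity of $\sigma$ requires $\binom{k+1}{2} \le 3g-3$, while a dimension count suggests that $Y = X$ once $g \le \binom{k-2}{2}$. Both inequalities can be met for every $g \ge 13$. We do not know whether general curves are linear sections in all these genera, nor whether the Pfaffians in Theorem \ref{main} generate the homogeneous ideal of $X$.
\end{remark}

\section{Tangent cones of rank two Brill--Noether loci} \label{cones}

\subsection{Determinantal equations} Let $F \in U_X(2,2g-2)$ have $h^0(F) = k \ge 1$. Near $F$, the locus $B^j_{2,2g-2}$ is defined by the minors of size $k-j+1$ of a $k \times k$ matrix vanishing at $F$. The linear part of this matrix is the transpose of the Petri map,
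\[ \Phi_F \colon H^1(\End F) \ \to \ H^0(F)^* \otimes H^0(\omega_X \otimes F^*)^* \]
(see \cite{CT}). By Laszlo's theorem \cite{Las}, the form $\det \Phi_F$ is nonzero and defines the tangent cone to $B^1_{2,2g-2}$ at $F$. We regard tangent cones as abstract cones; that is, up to isomorphism of their graded coordinate rings.

Let $(X,E)$ be as in Theorem \ref{main}. Then $\omega_X \otimes E^* \cong E$, and the Petri map is $\sigma \oplus \lambda$. Hence the image of $\Phi_E$ is
\[ \Pi \ := \ \Sym^2 V^* \oplus H^0(\omega_X)^* \ \subseteq \ \Sym^2 V^* \oplus \wedge^2 V^* . \]
As $Y = X$, for $a,b \in V^*$ we obtain:
\begin{equation} \label{rankone} a \otimes b \in \Pi \quad \hbox{if and only if} \quad a \wedge b = 0 \ \hbox{ or } \ \langle a,b \rangle = E_x^* \hbox{ for some } x \in X . \end{equation}

We will also need a variant of Frobenius's theorem on linear maps preserving the determinant.

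\begin{lemma} \label{frobenius}
Let $\Phi$ and $\Phi'$ be linear maps from a vector space $T$ to the $k \times k$ matrices, where $k \ge 2$. Suppose that the image of $\Phi$ contains all symmetric matrices, and that $\det \Phi'$ is a nonzero constant multiple of $\det \Phi$. Then there are invertible matrices $P$ and $Q$ such that $P \Phi' Q$ is either $\Phi$ or its transpose.
\end{lemma}

\begin{proof}
Write $T = T_0 \oplus T_1$, where $\Phi$ maps $T_0$ isomorphically to the symmetric matrices and $T_1$ into the skew matrices. The coordinate ring of $\{ \det \Phi = 0 \} \subset T_0$ is a normal domain with class group of order two \cite{Got}. The cokernels of $\Phi|_{T_0}$ and $\Phi'|_{T_0}$ are maximal Cohen--Macaulay modules of rank one over it. So they are reflexive, and as each needs $k$ generators, neither is free. They are therefore isomorphic, and their minimal presentations are equivalent. Thus we may assume that $\Phi' = \Phi$ on $T_0$, and hence that $\det \Phi' = \det \Phi$.

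Let $\alpha \in T_1$, and put $J = \Phi(\alpha)$ and $J' = \Phi'(\alpha)$. Then $\det(S + \varepsilon J') = \det(S + \varepsilon J)$ for all symmetric $S$. Taking $S$ invertible and expanding, we find
\[ \tr(PJ') = \tr(PJ) = 0 \quad \hbox{and} \quad \tr (PJ')^2 = \tr (PJ)^2 \]
for all symmetric $P$. By the first equation, $J'$ is skew. For $P = uu^t + vv^t$, the second gives $(u^t J' v)^2 = (u^t J v)^2$. This is an identity of polynomials in $\alpha$, $u$ and $v$, so $\Phi' = \pm \Phi$ on $T_1$.
\end{proof}

\subsection{The Torelli theorem}

\begin{theorem} \label{torelli}
Let $(X,E)$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Let $C$ be any smooth curve of genus $g$, and $F$ any point of the generalised theta divisor in $U_C(2,2g-2)$. If the tangent cones to the generalised theta divisors at $E$ and at $F$ are isomorphic, then there is an isomorphism $f \colon C \to X$ with $F \cong f^* E$.
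\item[(b)] The pair $(X,E)$ can be reconstructed, up to isomorphism, from the tangent cone to $B^2_{2,2g-2}$ at $E$.
\end{enumerate}
\end{theorem}

\noindent In particular, the analytic germ of the generalised theta divisor at $E$ determines $X$ and $E$.

\begin{proof}
(a) An isomorphism of the cones shows that $h^0(F) = k$, and identifies $H^1(\End F)$ with $H^1(\End E)$ so that $\det \Phi_F$ is proportional to $\det \Phi_E$. Note that $\Pi$ is invariant under transposition. By Lemma \ref{frobenius}, we may identify both $H^0(F)$ and $H^0(\omega_C \otimes F^*)$ with $V$ in such a way that $\Phi_F$ has image $\Pi$.

For general $y \in C$, let $A_y, B_y \subset V^*$ be the images of the duals of the fibres of $F$ and $\omega_C \otimes F^*$. The image $\Pi$ of $\Phi_F$ is spanned by the spaces $A_y \otimes B_y$. So the products $a \wedge b$, with $a \in A_y$ and $b \in B_y$, span $H^0(\omega_X)^*$ as $y$ varies. In particular they are not all zero, and by (\ref{rankone}) they define a rational map $\PP A_y \times \PP B_y \dashrightarrow X$. This is constant, as $g > 0$. Call its value $f(y)$; then $A_y \subseteq E^*_{f(y)}$.

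We obtain a morphism $f \colon C \to X$, whose image spans $\PP^{g-1}$. It is thus nonconstant, and is an isomorphism since the curves have the same genus. The inclusions $A_y \subseteq E^*_{f(y)}$ show that the evaluation map $V \otimes \cO_C \to F$ factors through $f^* E$. A nonzero map between stable bundles of the same slope is an isomorphism, so $F \cong f^* E$.

(b) We first check that the locus in $\Pi$ of matrices of corank at least two has the expected codimension $4$. Such a matrix annihilates $W \otimes V$ for some $W \in \Gr(2,V)$. By the injectivity of $\sigma$, the kernel of the Petri map on $W \otimes V$ is contained in $\wedge^2 W$. So $W$ imposes $2k$ conditions on $\Pi$, unless it is a null pencil, when it imposes $2k-1$. As null pencils form a proper closed subset of $\Gr(2,V)$, the codimension is at least $2k-(2k-4) = 4$.

Let $\Psi(z)$ be the matrix defining the Brill--Noether loci, in local coordinates $z$ at $E$. By the codimension statement, the minors of size $k-1$ of $\varepsilon^{-1} \Psi(\varepsilon z)$ define a Cohen--Macaulay germ on which $\varepsilon$ is not a zero divisor. Hence the tangent cone to $B^2_{2,2g-2}$ is defined by the ideal $I$ of minors of size $k-1$ of $\Phi_E$. As $I$ contains no linear form, the abstract cone determines the space $H^1(\End E)$ together with $I$.

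Suppose $\Phi_E(\alpha)$ has corank $c \ge 2$. Its left and right kernels have the same dimension, so some symmetric form on $V$ pairs them perfectly. This form belongs to $\Pi$, and along the corresponding direction $I$ vanishes at $\alpha$ to order exactly $c-1$. The order is at least $c-1$ in every direction. Therefore $I$ determines the corank of $\Phi_E(\alpha)$, whenever this is at least two. In particular, it determines $\Ker \Phi_E$, and the locus of tensors of rank one in $\PP \Pi$.

By (\ref{rankone}), this locus has two irreducible components. One is the Veronese variety $\{ a \otimes a \} \cong \PP V^*$, of dimension $k-1 \ge 5$. The other is the image of the threefold $\PP E^* \times_X \PP E^*$, which is the rank one locus of $\PP \End E$ studied in \cite{Hit}. They intersect in the scroll $\Sigma$. We have thus recovered $\Sigma \subset \PP^{k-1}$ up to projective equivalence. By Lemma \ref{basic} (b), the lines contained in $\Sigma$ are exactly the rulings. They form the curve $X \subset \Gr(2,k)$, and $E$ is the dual of the tautological subbundle restricted to $X$.
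\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BF98]{BF} A. Bertram and B. Feinberg, On stable rank two bundles with canonical determinant and many sections, in \emph{Algebraic geometry (Catania, 1993/Barcelona, 1994)}, Lecture Notes in Pure and Appl. Math. 200, Dekker, 1998, 259--269.

\bibitem[Bud23]{Bud} N. Budur, Local structure of theta divisors and related loci of generic curves, arXiv:2311.09250.

\bibitem[CT11]{CT} S. Casalaina-Martin and M. Teixidor i Bigas, Singularities of Brill--Noether loci for vector bundles on a curve, \emph{Math. Nachr.} 284 (2011), 1846--1871.

\bibitem[EP00]{EP} D. Eisenbud and S. Popescu, The projective geometry of the Gale transform, \emph{J. Algebra} 230 (2000), 127--173.

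\bibitem[Far26]{Far} G. Farkas, Non-abelian Brill--Noether divisors and the Kodaira dimension of $\overline{\mathcal{M}}_{19}$ and $\overline{\mathcal{M}}_{20}$, arXiv:2612.45211.

\bibitem[FV26]{FV} G. Farkas and A. Verra, The moduli space of curves of genus 16 is uniruled, arXiv:2610.12364.

\bibitem[Got77]{Got} S. Goto, The divisor class group of a certain Krull domain, \emph{J. Math. Kyoto Univ.} 17 (1977), 47--50.

\bibitem[HH17]{HH} G. H. Hitching and M. Hoff, Tangent cones to generalised theta divisors and generic injectivity of the theta map, \emph{Compos. Math.} 153 (2017), 2643--2657.

\bibitem[Hit17]{Hit} G. H. Hitching, A Riemann--Kempf singularity theorem for higher rank Brill--Noether loci, arXiv:1711.02370.

\bibitem[HM15]{HM} M. Hoff and U. Mayer, The osculating cone to special Brill--Noether loci, \emph{Collect. Math.} 66 (2015), 387--403.

\bibitem[KS88]{KS} G. R. Kempf and F.-O. Schreyer, A Torelli theorem for osculating cones to the theta divisor, \emph{Compositio Math.} 67 (1988), 343--353.

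\bibitem[Las91]{Las} Y. Laszlo, Un th\'eor\`eme de Riemann pour les diviseurs th\^eta sur les espaces de modules de fibr\'es stables sur une courbe, \emph{Duke Math. J.} 64 (1991), 333--347.

\bibitem[Muk93]{Mu1} S. Mukai, Curves and Grassmannians, in \emph{Algebraic geometry and related topics (Inchon, 1992)}, International Press, 1993, 19--40.

\bibitem[Muk95a]{Mu2} S. Mukai, Vector bundles and Brill--Noether theory, in \emph{Current topics in complex algebraic geometry}, MSRI Publ. 28, Cambridge Univ. Press, 1995, 145--158.

\bibitem[Muk95b]{Mu3} S. Mukai, Curves and symmetric spaces, I, \emph{Amer. J. Math.} 117 (1995), 1627--1644; II, \emph{Ann. of Math.} 172 (2010), 1539--1558.

\bibitem[Pau03]{Pau} C. Pauly, On cubics and quartics through a canonical curve, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003), 803--822.

\bibitem[Ser84]{Ser} E. Sernesi, On the existence of certain families of curves, \emph{Invent. Math.} 75 (1984), 25--57.

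\bibitem[Tei04]{T1} M. Teixidor i Bigas, Rank two vector bundles with canonical determinant, \emph{Math. Nachr.} 265 (2004), 100--106.

\bibitem[Tei08]{T2} M. Teixidor i Bigas, Petri map for rank two bundles with canonical determinant, \emph{Compos. Math.} 144 (2008), 705--720.

\end{thebibliography}

\end{document}
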